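\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{OP}[Thm]{Open Problem}
\newtheorem*{thma}{Main Theorem}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Sy}{\mathsf{S}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}

\begin{document}

\title[The number of symplectic factors]{The Number of Factors in the
Holomorphic Factorization of Mappings into $\Sp_{2n}(\C)$}
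\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a null-homotopic holomorphic map from a $d$-dimensional Stein
space to $\Sp_{2n}(\C)$ is a product of $\lceil (d-1)/n\rceil+8$ holomorphic
elementary symplectic matrices, and that $\lceil (d-1)/n\rceil+3$ factors are
needed already on $\C^d$. For $\SL_2(\C)$ and irreducible Stein spaces the
optimal number is exactly $d+3$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Over a field, a matrix of determinant one is a product of four unitriangular
matrices. When the matrix depends on a parameter, it is no longer clear that
the factors can be chosen to depend on it with the same regularity, nor how
many are needed. Vaserstein \cite{Va} proved existence for null-homotopic
continuous maps into $\SL_n(\C)$. The holomorphic question was raised by Gromov
\cite{Gr} and answered by Ivarsson and Kutzschebauch \cite{IK1}.

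For the symplectic group, Ivarsson, Kutzschebauch and L{\o}w
\cite[Theorem 3.1]{IKL} proved that a null-homotopic holomorphic map from a
reduced Stein space of dimension $d$ into $\Sp_4(\C)$ is a product of a bounded
number of holomorphic elementary symplectic matrices. They asked for the optimal
number \cite[Section 15]{IKL}. Schott \cite{Sc} extended their theorem to
$\Sp_{2n}(\C)$. Let $N(n,d)$ be the optimal number for $\Sp_{2n}(\C)$ and
spaces of dimension at most $d$. Neither proof gives a value for it.

Explicit upper bounds were known in dimensions one and two. One has $N(1,1)=4$
and $N(1,2)=5$ by \cite{IK2}. Answering a question from \cite{HKS}, Huang,
Kutzschebauch and Tran \cite{HKT} bounded $N(n,d)$ independently of $n$. They
obtained $N(n,1)\le16$ and $N(n,2)\le20$ for $n=2,3$, and $6\le N(n,1)\le28$ and
$N(n,2)\le35$ for $n\ge4$. Topological obstructions to short factorizations were
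found by Phillips \cite{Ph}. For continuous maps into $\SL_n(\C)$ they give a
lower bound of order $d/n^2$; see the survey \cite{HK}. We know of no earlier
explicit upper bound for $N(n,d)$ with $d\ge3$.

Our result determines $N(n,d)$ up to an absolute additive constant (the notation
is explained in Section \ref{s:chains}).

\begin{thma}[also Theorems \ref{t:main} and \ref{t:sl2}]
For all $n\ge1$ and $d\ge1$,
\[
\Big\lceil\frac{d-1}{n}\Big\rceil+3\ \le\ N(n,d)\ \le\
\Big\lceil\frac{d-1}{n}\Big\rceil+8 .
\]
For $n=1$ and irreducible Stein spaces of dimension $d$, the optimal number of
factors is $d+3$. Both lower bounds hold already for holomorphic maps defined on
$\C^d$.
\end{thma}

In the setting of \cite{IKL} this reads
$\lfloor d/2\rfloor+3\le N(2,d)\le\lfloor d/2\rfloor+8$. For every $n$, eight
factors suffice on an open Riemann surface and nine suffice when $d\le n+1$.
For $n\ge2$ we do not determine the additive constant.

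As in \cite{IK1,IKL}, we pass from a continuous to a holomorphic factorization
by the Oka principle, with sprays built from complete vector fields. Those papers
work with the last row of the product and use induction on $n$. We work with the
whole product, which loses no factors. The continuous factorization is obtained
from the topology of the fibers, by the classical device of cutting with a linear
space that misses the degenerate locus and applying a Lefschetz theorem.
The proof does not use the earlier factorization theorems.

Section \ref{s:chains} fixes notation. Section \ref{s:overview} states the
results and reduces the upper bound to three propositions, which are proved in
Sections \ref{s:fields}--\ref{s:fibers}. Section \ref{s:lower} contains the lower
bound and Section \ref{s:sl2} the case $n=1$. Section \ref{s:open} gives
consequences and open questions.

\section{Elementary matrices and chains of Lagrangians}\label{s:chains}

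Put $G=\Sp_{2n}(\C)$, with Lie algebra $\fg$, and let $\Sy$ be the space of
complex symmetric $n\times n$ matrices. The \emph{elementary symplectic matrices}
are
\[
M_k(Z)=\begin{pmatrix}I&0\\Z&I\end{pmatrix}\ (k\text{ odd}),\qquad
M_k(Z)=\begin{pmatrix}I&Z\\0&I\end{pmatrix}\ (k\text{ even}),\qquad Z\in\Sy .
\]
Define $\Psi_N\colon\Sy^N\to G$ by
$\Psi_N(Z_1,\dots,Z_N)=M_1(Z_1)\cdots M_N(Z_N)$. A factorization of
$f\colon X\to G$ into $N$ factors is a lift of $f$ through $\Psi_N$. It gives a
factorization into any larger number of factors.

Let $\Lambda$ be the variety of Lagrangian subspaces of $\C^{2n}$. Its dimension
is $\delta=n(n+1)/2$. For $\ell\in\Lambda$ let $\fp(\ell)$ be the Lie algebra of
its stabilizer. Let $U(\ell)$ be the subgroup fixing $\ell$ pointwise and
$\fu(\ell)$ its Lie algebra. Then $\fp(\ell)=\fu(\ell)^\perp$ for the Killing
form, and $U(\ell)$ acts simply transitively on the Lagrangians transversal to
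$\ell$. Put $L_k=0\oplus\C^n$ for odd $k$ and $L_k=\C^n\oplus0$ for even $k$, so
that $M_k(\Sy)=U(L_k)$.

A \emph{chain} is a sequence of Lagrangians in which neighbors are transversal.
We write $\Ch_M(\ell,\ell')$ for the variety of chains with $M$ steps from $\ell$
to $\ell'$. A point of $\Sy^N$ defines a chain by
\begin{equation}\label{e:chain}
T_k=M_{k+1}(Z_{k+1})\cdots M_N(Z_N),\qquad \ell_k=T_k^{-1}L_k\qquad(1\le k\le N).
\end{equation}
Here $\ell_N=L_N$ and $\ell_1=\Psi_N^{-1}L_1$, where $\Psi_N^{-1}$ is the inverse
matrix. The map $(Z_{k+1},\dots,Z_N)\mapsto(\ell_N,\dots,\ell_k)$ is an
isomorphism onto the variety of chains with $N-k$ steps starting at $L_N$.
Choosing the first step separately gives, for $M\ge2$,
\begin{equation}\label{e:closed}
\Ch_M(\ell,\ell)\cong\Sy\times\Ch_{M-1}(\ell',\ell),\qquad
\ell'\text{ transversal to }\ell .
\end{equation}

Replacing $Z_k$ by $Z_k+Z$ has the following effect, where
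$\gamma=T_k^{-1}M_k(Z)T_k$ runs through $U(\ell_k)$:
\begin{equation}\label{e:bend}
\Psi_N\mapsto\Psi_N\gamma,\qquad \ell_j\mapsto\gamma^{-1}\ell_j\ \ (j<k),\qquad
\ell_j\mapsto\ell_j\ \ (j\ge k).
\end{equation}
So in the left trivialization of $TG$, the derivative of $\Psi_N$ with respect to
$Z_k$ has image $\fu(\ell_k)$.

A map is \emph{$k$-connected} if its homotopy fibers are nonempty and
$(k-1)$-connected. The fiber of a map $Y\to B$ over $b$ is denoted by $Y_b$.

\section{Statement of the main results and overview of proof}\label{s:overview}

\begin{Thm}\label{t:main}
Let $n,d\ge1$.
\begin{enumerate}
\item Let $X$ be a reduced Stein space of dimension at most $d$, let
$f\colon X\to\Sp_{2n}(\C)$ be holomorphic and null-homotopic, and put
$N=\lceil(d-1)/n\rceil+8$. Then there are holomorphic maps
$Z_1,\dots,Z_N\colon X\to\Sy$ with
\[f(x)=M_1(Z_1(x))\cdots M_N(Z_N(x)).\]
\item There is a holomorphic map $\C^d\to\Sp_{2n}(\C)$ with no continuous
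factorization into $\lceil(d-1)/n\rceil+2$ factors.
\end{enumerate}
\end{Thm}

\begin{Thm}\label{t:sl2}
Let $d\ge1$. Every null-homotopic holomorphic map from an irreducible reduced
Stein space of dimension $d$ to $\SL_2(\C)$ has a holomorphic factorization into
$d+3$ factors. There is a holomorphic map $\C^d\to\SL_2(\C)$ with no continuous
factorization into $d+2$ factors.
\end{Thm}

To prove the upper bound we require three of the variables to be generic and
leave all the others free. Call a holomorphic submersion \emph{complete} if
finitely many complete holomorphic vector fields on its total space are tangent
to the fibers and span their tangent spaces at every point. Composing the flows
of these fields gives a dominating fiber spray. Gromov's Oka principle \cite{Gr},
in the form \cite[Theorem 8.3]{F1}, therefore gives the following.

\begin{Thm}\label{t:oka}
Let $E\to B$ be a complete submersion and $X$ a finite dimensional reduced Stein
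space. A holomorphic map $X\to B$ with a continuous lift to $E$ has a holomorphic
lift to $E$.
\end{Thm}

\begin{Prop}\label{p:spray}
There is a nonempty Zariski open set $W\subset\Sy^3$ such that $\Psi_4$ is
submersive on $\Sy\times W$ and the following holds. For every $N\ge5$ the set
\[Y_N=\{(Z_1,\dots,Z_N)\in\Sy^N:(Z_2,Z_3,Z_4)\in W\}\]
lies in an open set $E_N\subset\Sy^N$ on which $\Psi_N$ is a complete submersion.
\end{Prop}

The map $\Psi_N\colon Y_N\to G$ is not a fibration, but it behaves like one in a
range of dimensions that grows by $n$ with each factor.

\begin{Prop}\label{p:fibers}
For $N\ge8$, the inclusion of each fiber of $\Psi_N\colon Y_N\to G$ into the
corresponding homotopy fiber is $(n(N-8)+1)$-connected.
\end{Prop}

The next proposition explains why the complex dimension of $X$ appears, and not
its real dimension.

\begin{Prop}\label{p:stein}
Let $Y\to B$ be a smooth morphism of smooth complex algebraic varieties,
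$Y'\to B$ a Hurewicz fibration, and $\iota\colon Y\to Y'$ a continuous map over
$B$. Let $X$ be a reduced Stein space of dimension at most $d$, where $d\ge1$.
Let $X_0\subset X$ be a closed analytic subset of dimension at most $d-1$,
possibly empty, and let $f\colon X\to B$ be holomorphic. Suppose that
$Y_{f(x)}\to Y'_{f(x)}$ is $d$-connected for $x\notin X_0$ and $(d-1)$-connected
for $x\in X_0$. If $f$ has a continuous lift to $Y'$, then it has a continuous
lift to $Y$.
\end{Prop}

\begin{proof}[Proof of Theorem \ref{t:main}(1)]
The choice of $N$ gives $d\le n(N-8)+1$. Let $Y'\to G$ be the mapping path
fibration of $\Psi_N\colon Y_N\to G$. Since $f$ is null-homotopic and $G$ is
connected, $f$ lifts to $Y'$. By Propositions \ref{p:fibers} and \ref{p:stein} it
lifts continuously to $Y_N\subset E_N$. By Proposition \ref{p:spray} and Theorem
\ref{t:oka} it lifts holomorphically to $E_N$.
\end{proof}

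\section{Complete vector fields: proof of Proposition \ref{p:spray}}
\label{s:fields}

Let $2\le k\le N-2$ and $r\ge0$. Write $A=Z_k$, $B=Z_{k+1}$ and $h=I+AB$. Define
a polynomial vector field $V_{k,r}$ on $\Sy^N$ by
\[
\dot Z_{k-1}=B(AB)^r,\quad \dot A=h(AB)^rA,\quad \dot B=-Bh(AB)^r,\quad
\dot Z_{k+2}=-(AB)^rA,
\]
the other variables being constant. All four matrices are symmetric.

\begin{Lem}
The field $V_{k,r}$ is complete and tangent to the fibers of $\Psi_N$.
\end{Lem}

\begin{proof}
We have $\dot AB+A\dot B=0$, so $AB$ is constant along the flow. Hence $A$ and $B$
solve linear equations with constant coefficients, and $Z_{k-1}$, $Z_{k+2}$ are
found by integration. This proves completeness. If $k$ is even and $h$ is
invertible, the product of the four factors involved is
\begin{equation}\label{e:ldu}
\begin{pmatrix}I&0\\Z_{k-1}+Bh^{-1}&I\end{pmatrix}
\begin{pmatrix}h&0\\0&(h^T)^{-1}\end{pmatrix}
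\begin{pmatrix}I&Z_{k+2}+h^{-1}A\\0&I\end{pmatrix}.
\end{equation}
Each of these three matrices is constant along the flow. Tangency everywhere
follows by continuity. For odd $k$, conjugate by
$\left(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right)$.
\end{proof}

Let $\mathfrak L$ be the Lie algebra generated by the $V_{k,r}$. Let $E_N$ be the
Zariski open set of points $e$ at which $\Psi_N$ is submersive and
$\mathfrak L(e)=\ker d_e\Psi_N$. The last step of the next proof follows
\cite[Lemma 9.1]{IKL}.

\begin{Lem}\label{l:finite}
The flows of the $V_{k,r}$ preserve the distribution $e\mapsto\mathfrak L(e)$ and
the set $E_N$. The map $\Psi_N\colon E_N\to G$ is a complete submersion.
\end{Lem}

\begin{proof}
Pull back one of the $V_{k,r}$ by a composition of flows of such fields, with
times $t_1,\dots,t_a$. The result is a complete field that depends holomorphically
on $t$. Its Taylor coefficients at $t=0$ lie in $\mathfrak L$, and such
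coefficients span $\mathfrak L$. So $\mathfrak L(e)$ is the span of the values at
$e$ of all these pull-backs. This proves the first assertion.

By noetherianity, finitely many of the Taylor coefficients span $\mathfrak L(e)$
at all points $e$. Repeat each of the corresponding families $\dim\Sy^N$ times,
with independent parameters. We get a finite collection $\Theta_t$ of complete
fields, holomorphic in a parameter $t\in\C^b$, which at any given $e\in E_N$ spans
$\ker d_e\Psi_N$ for all $t$ outside a proper analytic subset.

Suppose that finitely many collections $\Theta_t$ have been chosen. The points of
$E_N$ where their union does not span form an analytic set. Pick a point on each
of its countably many irreducible components. By Baire's theorem a single further
$\Theta_t$ spans at all these points, and adding it lowers the dimension of the
set. After finitely many steps the set is empty.
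\end{proof}

\begin{Lem}\label{l:step}
Let $e'\in E_{N-1}$. Suppose that for every neighborhood of $e'$ in its
$\Psi_{N-1}$-fiber, the values of the matrices $(Z_{N-2}Z_{N-1})^rZ_{N-2}$,
$r\ge0$, on that neighborhood span $\Sy$. Then $(e',Z)\in E_N$ for every
$Z\in\Sy$.
\end{Lem}

\begin{proof}
Put $e=(e',Z)$. Clearly $\Psi_N$ is submersive at $e$, and $\mathfrak L(e)$
contains $\ker d_{e'}\Psi_{N-1}\times\{0\}$. It remains to show that
$dZ_N(\mathfrak L(e))=\Sy$. The flows of the $V_{k,r}$ with $k\le N-3$ preserve
both $\mathfrak L$ and the function $Z_N$. By Lemma \ref{l:finite}, their
compositions move $e'$ to any nearby point $e''$ of its fiber. Hence
$dZ_N(\mathfrak L(e))=dZ_N(\mathfrak L(e'',Z))$. This space contains
$dZ_N(V_{N-2,r})=-(Z_{N-2}Z_{N-1})^rZ_{N-2}$, evaluated at $e''$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:spray}]
Conjugation by $\diag(a,(a^T)^{-1})$, $a\in\operatorname{GL}_n(\C)$, acts on
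$\Sy^N$, permutes the fibers of $\Psi_N$ and preserves the fields $V_{k,r}$. We
impose three conditions on $(Z_2,Z_3,Z_4)$. The first is
\begin{enumerate}
\item[(a)] $Z_2Z_3$ has $n$ distinct eigenvalues, none equal to $0$ or $-1$.
\end{enumerate}
The eigenvectors of $Z_2Z_3$ are then orthogonal for the forms $Z_2^{-1}$ and
$Z_3$. After a conjugation we may assume $Z_2=\diag(a_i)$ and $Z_3=\diag(b_i)$.
The other two conditions are
\begin{enumerate}
\item[(b)] in this basis all off-diagonal entries $s_{ij}$ of $Z_4$ are nonzero;
\item[(c)] $\Psi_5$ is submersive with respect to $(Z_1,Z_2,Z_3,Z_5)$.
\end{enumerate}

\emph{Four factors.} Assume (a). The $(i,j)$ entry of the differential of $Z_2Z_3$
is $b_j\dot Z_{2,ij}+a_i\dot Z_{3,ij}$. For $i\ne j$ the entries $(i,j)$ and
$(j,i)$ are independent, because $a_ib_i\ne a_jb_j$. So the differential is
surjective. By \eqref{e:ldu}, $\Psi_4$ is submersive, and its fiber has dimension
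$n$. Locally the fiber is given by varying the diagonal matrices $Z_2,Z_3$ with
fixed product, while $Z_1,Z_4$ change by diagonal matrices. The fields
$V_{2,0},\dots,V_{2,n-1}$ are independent by the Vandermonde determinant. Thus the
point lies in $E_4$.

\emph{The set $W$.} Conditions (a) and (b) hold on a constructible set with
nonempty interior. Condition (c) says that
$\fu(\ell_1)+\fu(\ell_2)+\fu(\ell_3)+\fu(\ell_5)=\fg$. It depends only on
$(Z_2,Z_3,Z_4)$ and is Zariski open. It can be satisfied: the case of four factors
supplies such $\ell_1,\ell_2,\ell_3,\ell_5$, and we insert any $\ell_4$ transversal
to $\ell_3$ and $\ell_5$. Let $W$ be a nonempty Zariski open set on which (a), (b)
and (c) hold. We show $Y_N\subset E_N$ by induction, using Lemma \ref{l:step}.

\emph{Five factors.} Along the fiber of $\Psi_4$, the matrix $Z_3$ runs through an
open set of diagonal matrices. The off-diagonal entries of $Z_3Z_4Z_3$ are
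$b_ib_js_{ij}$, with constant $s_{ij}\ne0$. The monomials $b_ib_j$ are linearly
independent, so the values of $Z_3$ and $Z_3Z_4Z_3$ span $\Sy$.

\emph{Six or more factors.} The map $\Psi_{N-1}$ is submersive with respect to the
variables other than $Z_{N-2}$. This is (c) for $N=6$, and it follows from (a) for
$N\ge7$. So $Z_{N-2}$ runs through an open subset of $\Sy$ along the fiber, and
$r=0$ suffices.
\end{proof}

\section{Continuous lifts: proof of Proposition \ref{p:stein}}\label{s:lifts}

We use the following known facts.

\begin{enumerate}
\item[(T1)] Let $Y\to B$ be a submersion of manifolds and $T\to B$ a map from a
metrizable space. A lift over a closed subset of $T$ extends to a lift over a
neighborhood. (Extend it as a map to $Y$, then correct by parallel transport along
short geodesics of $B$.)
\item[(T2)] Let $\mathcal F$ be a sheaf of abelian groups on a Stein space of
dimension $e$, locally constant on the strata of an analytic stratification. Then
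$H^j(\mathcal F)=0$ for $j>e$. This is \cite[Theorem 10.3.8]{KS}, applied after a
proper holomorphic injection into some $\C^r$. The stalks need not be finitely
generated.
\item[(T3)] Let $V$ be a smooth algebraic variety and $\chi$ a smooth morphism from
$V$ to a smooth locally closed subvariety of $\PP^r$ of pure dimension $a$. For a
generic linear subspace $H$ of codimension $e\le a$, the inclusion
$\chi^{-1}(H)\to V$ is $(a-e)$-connected. This is a special case of the Lefschetz
theorem with large fibers \cite[Part II, \S1.2]{GM}.
\item[(T4)] A \emph{Serre microfibration} is a map for which homotopies of cubes
lift for a short time. If its fibers are $(k-1)$-connected, where $k\ge1$, it has
the homotopy lifting property for cubes of dimension at most $k-1$
\cite[Proposition 2.5 and its proof]{GR}. This refines a lemma of Weiss. In
particular, such a map onto a cube of dimension at most $k$ has a section.
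\end{enumerate}

\begin{proof}[Proof of Proposition \ref{p:stein}]
The morphism $Y\to B$ is a topological fiber bundle over each stratum of a finite
algebraic stratification of $B$ \cite[Corollaire 5.1]{Ve}. Hence there are closed
analytic sets $\emptyset=A_0\subset\dots\subset A_r=X$, with $X_0$ among them, such
that each $A_i\setminus A_{i-1}$ is smooth and $f^*Y$ is a fiber bundle over it.
Let $s$ be a lift of $f$ to $Y'$. We construct inductively a lift $y$ over $A_i$
such that $\iota y$ is homotopic to $s$ through lifts.

Suppose that $y$ is given over $A=A_{i-1}$. Put $A'=A_i$ and $T=A'\setminus A$. Put
$e=d-1$ if $A'\subset X_0$, and $e=d$ otherwise. Then $\dim A'\le e$, and $\iota$ is
$e$-connected on the fibers over $T$. Triangulate the pair $(A',A)$. By (T1), $y$
extends over a closed regular neighborhood $R$ of $A$. Since $R$ deformation
retracts to $A$ and $Y'$ is a fibration, the homotopy from $\iota y$ to $s$ extends
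over $R$.

The homotopy fibers of $\iota\colon Y_{f(x)}\to Y'_{f(x)}$ over $s(x)$ form a
fibration over $T$ with $(e-1)$-connected fibers. The lift $y$ and the homotopy
give a section over $R\setminus A$, and we must extend it over $T$. If $e\ge2$, the
obstructions lie in the groups
\[H^{j+1}(T,R\setminus A;\pi_j),\qquad j\ge e,\]
where $\pi_j$ is the local system of homotopy groups of the fibers. Let
$\mathcal F$ be the extension of $\pi_j$ by zero to $A'$. It has no cohomology on
$R$, so the group above is $H^{j+1}(A';\mathcal F)$. This vanishes by (T2).

If $e=1$, then $T$ consists of points and noncompact Riemann surfaces, and
$A'\setminus\operatorname{int}R$ deformation retracts to the union of $\partial R$
and a graph. The section extends because the fibers are connected. If $e=0$, then
$A'$ is discrete and the fibers are nonempty.
\end{proof}

The following lemma reduces Proposition \ref{p:fibers} to a local statement.

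\begin{Lem}\label{l:local}
Let $p\colon Y\to B$ be a submersion of manifolds and $k\ge1$. Suppose that each
point of $B$ has a neighborhood $O$, a space $C$ and a map
$\tau\colon O\times C\to Y$ over $O$ such that $\tau(b,\cdot)\colon C\to Y_b$ is
$k$-connected for all $b\in O$. Then the inclusion of each fiber of $p$ into the
homotopy fiber is $k$-connected.
\end{Lem}

\begin{proof}
We show that $p$ has the homotopy lifting property for cubes $Q$ of dimension at
most $k$. By subdivision we may assume that the homotopy
$H\colon Q\times[0,1]\to B$ takes values in one set $O$. Let $\varphi$ lift
$H(\cdot,0)$.

Consider the triples $(x,c,\gamma)$ with $x\in Q$, $c\in C$, and $\gamma$ a path in
a fiber of $p$ from $\varphi(x)$ to $\tau(H(x,0),c)$. Their projection to $Q$ is a
Serre microfibration by (T1), and its fibers are $(k-1)$-connected. By (T4) it has
a section $(x,c(x),\gamma_x)$.

Now regard $H$ as a map of $(x,s,t)\in Q\times[0,1]^2$ that does not depend on $s$.
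Lift it by $\gamma_x(s)$ on $\{t=0\}$ and by $\tau(H(x,t),c(x))$ on $\{s=1\}$. By
(T1) this lift extends to $\{t\le\varepsilon\}$ for some $\varepsilon>0$. Its
restriction to $s=\min(t/\varepsilon,1)$ is a lift of $H$ that starts at $\varphi$.

Finally, a map of $(Q,\partial Q)$ into the pair (homotopy fiber over $b$, $Y_b$)
consists of a map $Q\to Y$ and a homotopy, fixed on $\partial Q$, from its
projection to the constant $b$. Lifting this homotopy relative to $\partial Q$
deforms the map into $Y_b$.
\end{proof}

\section{The degenerate chains}\label{s:degenerate}

Fix $\ell_0\in\Lambda$. Let $\Sigma\subset\Lambda^m$ be the closed algebraic set of
all $(\ell_1,\dots,\ell_m)$ for which
$\fu(\ell_0)+\fu(\ell_1)+\dots+\fu(\ell_m)\ne\fg$. No transversality is assumed.
Equivalently, some nonzero $\xi\in\fg$ lies in all the $\fp(\ell_i)$.

\begin{Lem}\label{l:codim}
If $m\ge3$, then $\codim\Sigma\ge n(m-3)+2$.
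\end{Lem}

For $\xi\ne0$ let $c(\xi)$ be the codimension of $\{\ell:\xi\in\fp(\ell)\}$ in
$\Lambda$. Put $\fg_c=\{\xi\ne0:c(\xi)=c\}$, a $G$-invariant constructible cone.

\begin{Lem}\label{l:cone}
If $\fg_c$ is nonempty, then $c\ge n$ and $\dim\fg_c\le4c-1$.
\end{Lem}

\begin{proof}
Let $\xi\in\fg_c$. The closure of the orbit of $[\xi]$ in $\PP(\fg)$ contains the
unique closed orbit, which consists of the maps $w\mapsto\omega(v,w)v$ with
$v\ne0$. Here $\omega$ is the symplectic form. Such a map preserves $\ell$ exactly
when $v\in\ell$, a condition of codimension $n$. Semicontinuity of fiber dimension
gives $c\ge n$.

Let $\mathcal O$ be the adjoint orbit of $\xi$, and let $s$ be the number of
distinct pairs $\pm\lambda\ne0$ of eigenvalues of $\xi$. The elements with the same
Jordan type as $\xi$ and arbitrary nonzero eigenvalues form a set of dimension
$\dim\mathcal O+s$. Finitely many such sets cover $\fg$. So it suffices to prove
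\begin{equation}\label{e:goal}
4c\ge\dim\mathcal O+s+1 .
\end{equation}

Write $\fp=\fp(L_2)=\mathfrak{gl}_n\oplus\fu$. Counting the pairs $(\xi',\ell)$ with
$\xi'\in\mathcal O\cap\fp(\ell)$ gives $c=\dim\mathcal O-\dim(\mathcal O\cap\fp)$.
The projection of $\mathcal O\cap\fp$ to $\mathfrak{gl}_n$ meets finitely many
conjugacy classes $\mathcal O'$. For each of them, Lusztig's inequality
\cite[Proposition 1.2]{Lu} gives
\[\dim\big(\mathcal O\cap(\mathcal O'+\fu)\big)\le
\tfrac12(\dim\mathcal O+\dim\mathcal O').\]
(It is stated there for groups; scale $\xi$ down and exponentiate.) Hence
$2c\ge\dim\mathcal O-\dim\mathcal O'$ for one such class, say that of $x$. If $x=0$,
then $s=0$ and $4c\ge2\dim\mathcal O$, which gives \eqref{e:goal}.

Suppose $x\ne0$. Conjugation by the center of $\operatorname{GL}_n$ shows that
$x\in\overline{\mathcal O}$. Therefore
$\dim\mathcal O\ge\dim(G\cdot x)=\dim\mathcal O'+2\rho$, where $\rho$ is the rank of
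$Z\mapsto xZ+Zx^T$ on $\Sy$. It follows that
\[4c\ge\dim\mathcal O+(2\rho-\dim\mathcal O').\]
Let $\mu_i^\lambda$ be the number of Jordan blocks of $x$ with eigenvalue $\lambda$
and size at least $i$. Let $o$ be the number of nilpotent blocks of odd size. The
centralizer of $x$ in $\mathfrak{gl}_n$ has dimension
$z=\sum_{\lambda,i}(\mu_i^\lambda)^2$. The solutions of $xZ+Zx^T=0$ among all
matrices form a space of dimension
$z'=\sum_{\lambda,i}\mu_i^\lambda\mu_i^{-\lambda}$. By the Clebsch--Gordan rule the
symmetric solutions form a space of dimension $(z'+o)/2$. Thus
\begin{align*}
2\rho-\dim\mathcal O'&=n-o+z-z'\\
&=\Big(\sum_i\mu_i^0-o\Big)+\sum_{\pm\lambda\ne0}\sum_i
\big(\mu_i^\lambda+\mu_i^{-\lambda}+(\mu_i^\lambda-\mu_i^{-\lambda})^2\big).
\end{align*}
Each of the $s$ pairs contributes at least $2$. The first term is nonnegative, and
it is positive if $s=0$, since $x\ne0$. The total is at least $s+1$.
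\end{proof}

\begin{proof}[Proof of Lemma \ref{l:codim}]
Counting the pairs $(\xi,\ell)$ with $\xi\in\fg_c\cap\fp(\ell)$ gives
$\dim(\fg_c\cap\fp(\ell_0))=\dim\fg_c-c\le3c-1$. So these $\xi$ depend on at most
$3c-2$ parameters up to scaling. For each of them, the $m$-tuples preserved by
$\xi$ have codimension $mc$. Hence
$\codim\Sigma\ge\min_{c\ge n}\big((m-3)c+2\big)$.
\end{proof}

\section{Proof of Proposition \ref{p:fibers}}\label{s:fibers}

Write $Y=Y_N$, $m=N-5$ and $k=n(m-3)+1$. We verify the hypothesis of Lemma
\ref{l:local}. With the notation of \eqref{e:chain}, let
\[\chi=(\ell_5,\dots,\ell_{N-1})\colon Y\to\Lambda^m .\]
As a function of $(Z_6,\dots,Z_N)$, the map $\chi$ is an open embedding. Since
$\Psi_4$ is submersive on $\Sy\times W$, the restriction of $\chi$ to each fiber
$Y_g$ is a submersion. Let $\Sigma\subset\Lambda^m$ be the set of Section
\ref{s:degenerate}, with $\ell_N=L_N$ as the fixed Lagrangian. Then
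$\codim\Sigma\ge k+1$ by Lemma \ref{l:codim}.

\emph{Step 1: a compactification.} Let $P$ be a projective space containing $\Sy^4$
as an affine chart. The map
\[\big(\chi,(Z_1,\dots,Z_4),\Psi_N\big)\colon Y\to\Lambda^m\times P\times G\]
is a locally closed embedding, because it determines $Z_5$ as well. Let
$\overline Y$ be the closure of its image. The projection $\overline Y\to G$ is
proper, and $\chi$ extends to $\overline Y$.

Give $(\overline Y,Y)$ its canonical Whitney stratification, obtained by
successively removing singular points and points where the Whitney conditions fail.
Its strata are algebraic. They are preserved by local flows of the ambient manifold
that preserve $Y$.

We claim that each stratum maps submersively to $G$ at all its points outside
$\chi^{-1}(\Sigma)$. Let $5\le i\le N$, and let $\eta(\ell)\in\fu(\ell)$ depend
holomorphically on $\ell$ in an open subset of $\Lambda$. Where $\ell_i$ lies in
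this subset, the formulas
\[g\mapsto g\,e^{t\eta(\ell_i)},\qquad
\ell_j\mapsto e^{-t\eta(\ell_i)}\ell_j\quad(5\le j<i),\]
with all other coordinates fixed, define a holomorphic flow on
$\Lambda^m\times P\times G$. By \eqref{e:bend} it acts on $Y$ by changing only
$Z_i$. So it preserves $Y$ and is tangent to all strata. The projections of these
flows to $G$ span $\fu(\ell_5)+\dots+\fu(\ell_N)$, which is $\fg$ outside $\Sigma$.
This proves the claim.

\emph{Step 2: linear sections.} Embed $\Lambda^m$ in a projective space. Let
$\mathbb G$ be the Grassmannian of linear subspaces of codimension $m\delta-k$. Fix
$g\in G$. A generic $H\in\mathbb G$ misses $\Sigma$, because
$\dim\Sigma<m\delta-k$. By Step 1, each stratum meets
$\overline Y_g\setminus\chi^{-1}(\Sigma)$ in a smooth variety. By Bertini's theorem
we may also assume that the restriction of $\chi$ to each of these varieties is
transversal to $H$.

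Consider the proper map
\[\mathcal Y=\{(y,H')\in\overline Y\times\mathbb G:\chi(y)\in H'\}
\longrightarrow G\times\mathbb G .\]
The space $\mathcal Y$ is a bundle over $\overline Y$ with smooth fiber, so it
inherits a Whitney stratification. By the choice of $H$, the map is submersive on
every stratum at all points over $(g,H)$. By properness and Whitney's condition
(a), the same holds over a neighborhood of $(g,H)$.

Thom's first isotopy lemma \cite[Part I, \S1.5]{GM} now gives a stratum preserving
trivialization over a product $O\times O'$ of balls around $g$ and $H$. Restricting
it to $Y$, we obtain a space $C$ and homeomorphisms
\[\tau_{b,H'}\colon C\to Y_b\cap\chi^{-1}(H'),\qquad(b,H')\in O\times O',\]
that depend continuously on $(b,H')$.

\emph{Step 3: connectivity.} Put $\tau(b,c)=\tau_{b,H}(c)$. Given $b\in O$, choose
$H'\in O'$ generic for the submersion $\chi\colon Y_b\to\Lambda^m$. By (T3) the map
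$\tau_{b,H'}\colon C\to Y_b$ is $k$-connected. A path from $H'$ to $H$ in $O'$ gives
a homotopy from this map to $\tau(b,\cdot)$. So Lemma \ref{l:local} applies. This
proves Proposition \ref{p:fibers} and completes the proof of Theorem
\ref{t:main}(1). \qed

\section{The lower bound}\label{s:lower}

We regard chains as broken geodesics and use Morse theory as in \cite{BS,Mi}. The
variety $\Lambda$ is the simply connected compact symmetric space
$\Sp(n)/\mathrm U(n)$. Its tangent space at a point $p$ is a copy of $\Sy$, on which
$\mathrm U(n)$ acts by $\xi\mapsto u\xi u^T$. Each $\xi$ is equivalent to a real
diagonal matrix $\diag(\lambda_i)$. For $p=\C^n\oplus0$ we normalize so that
\[\exp_p\diag(\lambda_i)=\operatorname{span}
\big\{\cos(\lambda_i/2)\,e_i+\sin(\lambda_i/2)\,e_{n+i}\big\}.\]
Put $\|\xi\|=\max|\lambda_i|$, and let $\sigma p$ be the Hermitian orthogonal
complement of $p$. Then $\exp_p$ maps $\{\|\xi\|<\pi\}$ diffeomorphically onto the
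set of Lagrangians transversal to $\sigma p$. A chain $(\ell_0,\dots,\ell_M)$ thus
corresponds, through $p_i=\sigma^i\ell_i$, to a broken geodesic whose $M$ segments
have initial vectors $\xi_i$ with $\|\xi_i\|<\pi$.

\begin{Lem}\label{l:morse}
Let $\ell,\ell'$ be transversal, $M\ge1$ and $D=n(M-1)+1$. Then
\[\dim H_D(\Ch_M(\ell,\ell');\F)<\dim H_D(\Omega\Lambda;\F).\]
\end{Lem}

\begin{proof}
All transversal pairs are equivalent under $G$. So we may assume that the endpoints
of the broken geodesics are $p$ and $q=\exp_p\diag(\theta_i)$, with distinct
$\theta_i\in(0,\pi)$. The geodesics from $p$ to $q$ have initial vectors
$\diag(\lambda_i)$ with $\lambda\in\theta+2\pi\mathbb Z^n$, and they are
nondegenerate. The restricted root system is $C_n$ with all multiplicities one, so
the index is
\begin{equation}\label{e:index}
\sum_i\Big\lfloor\frac{|\lambda_i|}{\pi}\Big\rfloor+
\sum_{i<j}\Big(\Big\lfloor\frac{|\lambda_i+\lambda_j|}{2\pi}\Big\rfloor+
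\Big\lfloor\frac{|\lambda_i-\lambda_j|}{2\pi}\Big\rfloor\Big).
\end{equation}
By the theorem of Bott and Samelson \cite{BS}, the number of these geodesics of
index $D$ is $\dim H_D(\Omega\Lambda;\F)$.

For $\varepsilon\ge0$ and $\|\xi\|<\pi$ put
$\psi(\xi)=\sum_i(\lambda_i^2-\varepsilon\log\cos(\lambda_i/2))$. Let
$\Phi=\sum_i\psi(\xi_i)$, a smooth function on $\Ch_M(\ell,\ell')$. It is an
exhaustion when $\varepsilon>0$.

The gradient of $\psi(\exp_a^{-1}b)$ with respect to $a$ is $-\nabla\psi(\xi)$,
where $\xi=\exp_a^{-1}b$. With respect to $b$ it is the parallel transport of
$\nabla\psi(\xi)$. Indeed, for regular $\xi$ invariance forces both gradients to be
tangent to the flat through $a$ and $b$, where the formulas are clear, and the
general case follows by continuity. The map $\nabla\psi$ is injective, since it
applies an odd increasing function to each $\lambda_i$. Hence the critical points
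of $\Phi$ are the unbroken geodesics with $\max|\lambda_i|<M\pi$, divided into $M$
equal parts. They are finite in number and independent of $\varepsilon$.

For $\varepsilon=0$, the function $\Phi$ is a multiple of the energy. Its Hessians
are then nondegenerate with index \eqref{e:index}, see \cite[\S16]{Mi}. The same
holds for small $\varepsilon>0$. By the Morse inequalities, it remains to find one
geodesic of index $D$ with $|\lambda_1|>M\pi$.

Take $\lambda_j=\theta_j$ for $j>1$. If $M$ is even, let $\theta_1$ be the smallest
angle and take $\lambda_1=\theta_1+M\pi$. If $M$ is odd, let $\theta_1$ be the
largest angle and take $\lambda_1=\theta_1-(M+1)\pi$. In both cases \eqref{e:index}
equals $M+(n-1)(M-1)=D$.
\end{proof}

Let $B$ be simply connected with base point $o$, and let $\varphi\colon T\to B$ be a
map from a contractible complex. Then $\varphi$ lifts to the space $PB$ of paths
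starting at $o$, uniquely up to homotopy of lifts. Restricting the lift gives a
homotopy class
\[h_\varphi\colon\varphi^{-1}(o)\to\Omega B .\]
If $\varphi=\varphi'\circ u$, where $\varphi'$ also has a contractible domain, then
$h_\varphi\simeq h_{\varphi'}\circ u$.

\begin{Lem}\label{l:realize}
Let $B$ be $\Lambda$ or $G$, let $\Gamma\subset\C^d$ be a closed complex
hypersurface, and let $\alpha\colon\Gamma\to\Omega B$ be continuous. There is a
holomorphic map $\varphi\colon\C^d\to B$ with $\varphi(\Gamma)=\{o\}$ and
$h_\varphi|_\Gamma\simeq\alpha$.
\end{Lem}

\begin{proof}
Extend $\alpha$ to a map from $\C^d$ to the contractible space $PB$, and take
endpoints. This gives a continuous map with the required properties. Since $B$ is
homogeneous, the Oka principle with interpolation \cite[Theorem 5.4.4]{F2} deforms
it, relative to $\Gamma$, to a holomorphic map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(2)]
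For $d=1$ it is enough to note that $\Psi_2$ is not surjective. Let $d\ge2$, and put
$N=\lceil(d-1)/n\rceil+2\ge3$ and $D=n(N-3)+1$. Then $D+1\le d$. Adding dummy
variables, we may assume $d=D+1$.

Any compact family of paths can be deformed into broken geodesics with short
segments. So for large $M$ the broken geodesic map from
$\Ch_M(\ell,\sigma^M\ell)$ to $\Omega\Lambda$ is surjective on $H_D(\,\cdot\,;\F)$.
This variety of chains has the form $\{Q\ne0\}\subset\Sy^{M-1}$ for a polynomial
$Q$. It is therefore isomorphic to the smooth affine hypersurface $\{tQ=1\}$. Cut it
with a generic affine subspace of dimension $d$. By (T3) we obtain a hypersurface
$\Gamma\subset\C^d$ and a map $\alpha\colon\Gamma\to\Omega\Lambda$ that is
surjective on $H_D(\,\cdot\,;\F)$.

Take $\varphi\colon\C^d\to\Lambda$ from Lemma \ref{l:realize}, with $o=L_N$. By
Grauert's theorem, holomorphic principal bundles on $\C^d$ are trivial. So there is
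a holomorphic $f\colon\C^d\to G$ with $f(x)^{-1}L_1=\varphi(x)$.

Suppose that $f$ has a continuous factorization into $N$ factors. By
\eqref{e:chain}, $\varphi$ then factors through the endpoint map of the contractible
space of chains with $N-1$ steps starting at $o$. Hence $\alpha$ factors, up to
homotopy, through $\Ch_{N-1}(o,o)$. By \eqref{e:closed} and Lemma \ref{l:morse} with
$M=N-2$, the map $\alpha$ cannot be surjective on $H_D(\,\cdot\,;\F)$. This is a
contradiction.
\end{proof}

\begin{Rem}\label{r:parabolic}
The proof uses only that the $k$-th factor stabilizes $L_k$. So the lower bound also
holds for products of arbitrary lower and upper block triangular symplectic matrices.
\end{Rem}

\section{Proof of Theorem \ref{t:sl2}}\label{s:sl2}

Now $n=1$, and $\Lambda=\PP^1$ is the unit sphere with antipodal map $\sigma$.

\subsection{The upper bound}

\begin{Lem}\label{l:sphere}
Let $M\ge2$. The broken geodesic map from $\Ch_M(\ell,\ell')$ to the space of paths
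from $\ell$ to $\sigma^M\ell'$ is $(M-1)$-connected if $\ell'\ne\ell$, and
$(M-2)$-connected if $\ell'=\ell$.
\end{Lem}

\begin{proof}
The group $U(\ell)$ trivializes the family of chain spaces over
$\{\ell'\ne\ell\}$. So in the first case we may assume that the endpoints are not
conjugate. The chain space is homotopy equivalent to the space of paths of length
less than $M\pi$; a homotopy inverse divides a path into $M$ arcs of equal length.
Every longer geodesic has index at least $M$, so the assertion follows from
\cite[\S17]{Mi}. This argument also works for $M=1$. The second case then follows
from \eqref{e:closed}.
\end{proof}

Let $N=d+3$, and let $f\colon X\to\SL_2(\C)$ be as in the theorem. Put
$\varphi=f^{-1}L_1\colon X\to\PP^1$, where again $f^{-1}$ is the inverse matrix. For
$z=(Z_4,\dots,Z_N)\in\C^d$ consider
\[Y=\{(z,q)\in\C^d\times\PP^1:\ell_3(z)\ne q\}\longrightarrow\PP^1 .\]
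The fiber over $q$ is $\Ch_{d+1}(L_N,q)$.

We claim that $\varphi$ lifts continuously to $Y$. If $\varphi\equiv L_N$, there is
a constant lift. Otherwise $X_0=\varphi^{-1}(L_N)$ has dimension at most $d-1$,
because $X$ is irreducible. Let $Y'$ be the fibration whose fiber over $q$ consists
of the paths from $L_N$ to $\sigma^{d+1}q$. The null-homotopic map $\varphi$ lifts
to $Y'$. Lemma \ref{l:sphere} and Proposition \ref{p:stein} now give the claim.

The condition $\ell_3(z)\ne g^{-1}L_1$ means that the $(1,2)$ entry $K(z,g)$ of
$g\,T_3(z)^{-1}$ is nonzero. The function $K$ is affine linear in each $Z_j$. So the
fields $K\,\partial/\partial Z_j$ are complete on $\{K\ne0\}\subset\C^d\times G$, and
they span the tangent spaces of the fibers over $G$. By Theorem \ref{t:oka} there is
a holomorphic $z\colon X\to\C^d$ such that the matrix $(a_{ij})=f\,T_3(z)^{-1}$ has
nowhere vanishing entry $a_{12}$. Then
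\[f=M_1\Big(\frac{a_{22}-1}{a_{12}}\Big)\,M_2(a_{12})\,
M_3\Big(\frac{a_{11}-1}{a_{12}}\Big)\,T_3(z)\]
is a product of $d+3$ factors.

\begin{Rem}
For reducible $X$ the same proof, with one more variable and $X_0=\emptyset$, gives
$d+4$ factors.
\end{Rem}

\subsection{The lower bound}

Put $N=d+2$ and $j=\lfloor d/2\rfloor$. Cohomology has rational coefficients. Since
$G\simeq S^3$, the group $H^2(\Omega G)$ has a generator $c_0$. Multiplying $j$
copies of a generator of $\pi_2(\Omega G)$ gives a map
\[\alpha\colon A=(S^2)^j\to\Omega G\qquad\text{with}\qquad\alpha^*c_0^j\ne0 .\]

\emph{Odd $d$.} The hypersurface $\Gamma=\{x_1\cdots x_d=1\}$ is homotopy equivalent
to a torus of dimension $2j$, which maps to $A$ with degree one. Put
$o=\diag(2,1/2)$. Lemma \ref{l:realize} gives a holomorphic $f\colon\C^d\to G$ with
$f(\Gamma)=\{o\}$ and $h_f^*c_0^j\ne0$ on $\Gamma$. A factorization into $N$ factors
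would force $H^{d-1}(\Psi_N^{-1}(o))\ne0$.

Let $K(Z_2,\dots,Z_{N-2})$ be the $(1,1)$ entry of $\Psi_{N-2}$. Since $N$ is odd,
the first row of $\Psi_N$ equals $(2,0)$ exactly when $K=2$ and $Z_{N-1}$ takes one
particular value. The second row then determines $Z_1$. Hence
\[\Psi_N^{-1}(o)\cong\C\times\{K=2\},\qquad\{K=2\}\subset\C^{d-1}.\]
As $K(0)=1$, the variety $\{K=2\}$ is empty or has dimension $d-2$. By (T2) it has
no cohomology in degree $d-1$. So $f$ has no factorization into $N$ factors.

\emph{Even $d$.} Now the $(1,1)$ entry of $\Psi_N$ is a nonconstant polynomial $K$
in the $d$ variables $Z_2,\dots,Z_{N-1}$. Choose a finite set $\Delta\subset\C$
containing $0$ such that $K$ is a fiber bundle over $\C\setminus\Delta$. Put
\[G_0=\{g:g_{11}\notin\Delta\}\cong(\C\setminus\Delta)\times\C^2 .\]
Then $H^2(G_0)=H^3(G_0)=0$, so $H^3(G,G_0)\cong H^3(G)$. For a map $F\colon T\to G$
with $T$ contractible, the generator of this group pulls back to a class
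\[c(F)\in H^3(T,F^{-1}G_0)\cong H^2(F^{-1}G_0).\]
This class is natural for maps over $G$. On the fiber over a point $o\in G_0$ it is
a nonzero multiple of $h_F^*c_0$, by transgression.

Take $N'$ large. The homotopy fiber of $Y_{N'}\to G$ over $o$ maps to that of
$\C^{N'}\to G$, which is $\Omega G$. This map has a homotopy section, given by the
paths from the image of one point of $Y_{N'}$. By Proposition \ref{p:fibers},
$\alpha$ therefore factors up to homotopy through a map
$a\colon A\to\Psi_{N'}^{-1}(o)$. Thus $a^*c(\Psi_{N'})^j\ne0$.

Let $H\subset\C^{N'}$ be a generic affine subspace of dimension $d$, and let
$f=\Psi_{N'}|_H$. By (T3), and since $\dim A=d$, the map $a$ can be deformed inside
$\Psi_{N'}^{-1}(G_0)$ to a map $a'\colon A\to f^{-1}(G_0)$. Then $a'^*c(f)^j\ne0$,
and the entry $f_{11}\circ a'\colon A\to\C\setminus\Delta$ is null-homotopic.

Suppose that $f=\Psi_N\circ u$ with $u$ continuous. By homotopy lifting, $u\circ a'$
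can be deformed inside $\Psi_N^{-1}(G_0)$ into a single fiber
$\C^2\times\{K=b\}$. The affine variety $\{K=b\}$ has dimension $d-1$, so it has no
cohomology in degree $d=2j$. Hence $a'^*c(f)^j=0$, a contradiction. \qed

\section{Consequences and open questions}\label{s:open}

The unitriangular symplectic matrices of \cite{HKT} include the elementary ones and
are block triangular. Theorem \ref{t:main} and Remark \ref{r:parabolic} therefore
give the following.

\begin{Cor}
Both bounds of Theorem \ref{t:main} also hold for factorizations into unitriangular
symplectic matrices.
\end{Cor}

We also get an explicit form of the theorem on exponentials in
\cite[Section 15]{IKL}. The rearrangement in the proof is the one used in \cite{DK}.

\begin{Cor}
Let $X$ be a reduced Stein space of dimension $d\ge1$. Every null-homotopic
holomorphic map $X\to\Sp_{2n}(\C)$ is a product of
$5+\lfloor\frac12\lceil(d-1)/n\rceil\rfloor$ exponentials of holomorphic maps
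$X\to\mathfrak{sp}_{2n}(\C)$.
\end{Cor}

\begin{proof}
In a product of $N$ elementary factors, move all lower triangular factors to the
right, conjugating the upper triangular ones. This leaves $\lfloor N/2\rfloor+1$
unipotent factors, and the logarithm is polynomial on unipotent matrices.
\end{proof}

The Main Theorem leaves six possible values for each $N(n,d)$.

\begin{OP}
Determine $N(n,d)-\lceil(d-1)/n\rceil\in\{3,\dots,8\}$ for $n\ge2$.
\end{OP}

By \cite{HKT}, this difference is at least $6$ when $d=1$ and $n\ge4$. So the lower
bound of Theorem \ref{t:main} is not always attained.

\begin{OP}
Determine the growth in $d$ of the optimal number of unitriangular factors for the
other simply connected simple complex Lie groups.
\end{OP}

\end{document}
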